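# A short proof of the formula for the first ℓ²-Betti number, cost and rank gradient of few-relator random groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $n\ge2$ and $m\ge1$. Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$, where the $r_j$ are independent, uniformly random, cyclically reduced words of length $\ell$. We write "a.a.s." for "with probability tending to $1$ as $\ell\to\infty$". The absolute rank gradient $\operatorname{rg}(G)$ is the infimum of $(d(H)-1)/[G:H]$ over finite-index normal subgroups $H$, where $d(H)$ is the least number of generators of $H$.

**Theorem A** (Donoso-Echenique and Silva [DS]). *A.a.s.,*
$$\beta_1^{(2)}(G)=\operatorname{cost}(G)-1=\operatorname{rg}(G)=\max\{n-m-1,0\}.$$

**Previous work.** For $m=1$, the Betti number is due to Dicks and Linnell [DL] and the cost to Poulin and Wróbel [PW]. Kielak, Kropholler and Wilkes [KKW] computed the Betti number for $m\le n-2$ and conjectured its value in general.

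The only proof of Theorem A known to me is that of [DS], which has two cases. For $m\ge n-1$, it computes every moment of the Laplacian and finds a free Poisson limit. This takes non-crossing partitions, block decompositions of graphs, systolic geometry and an ergodic theorem. For $m\le n-2$, it uses the theorem of [KKW], the genericity of their "minimum condition", and groupoid cost.

**What is new.** We give one short proof for all $m$ and $n$, using none of these tools. It has two independent parts. Let $X$ be the Cayley complex of the presentation, and let $\beta_1,\beta_2$ be its $\ell^2$-Betti numbers.

**Theorem 1.** *A.a.s., $\min\{\beta_1,\beta_2\}<1$.*

The proof estimates the harmonic part of an arc of length $\ell^{3/4}$ on the boundary of a face. If $\beta_1\ge1$, its squared norm is on average of order $\ell^{3/4}$. If $\beta_2\ge1$, cutting off a $2$-cycle shows that the arc is nearly a boundary, and the squared norm is $O(\ell^{2/3}\log\ell)$.

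**Theorem 2.** *Every infinite, finitely generated, virtually RFRS group $G$ satisfies $\beta_1^{(2)}(G)=\operatorname{cost}(G)-1=\operatorname{rg}(G)$.*

RFRS means residually finite rationally solvable [A1]. When $\beta_1^{(2)}(G)=0$, Theorem 2 follows from Kielak's fibring theorem. The general case appears to be new.

The free Poisson law [DS, Theorem B] is not needed. An appendix shows that it too follows quickly from our lemmas.

**Borrowed ideas.** The use of subword statistics and of integrality comes from [DS]. Lemma 5 is a form of the diffusive growth of harmonic cocycles (see [EO]), and simulating a random walk by random relators goes back to Gromov [Gr]. In §5, the generators are selected as in the $L^2$-Freiheitssatz [PT, KL], the truncation is Sikorav's, and edges are deleted as in [PW] and [DS, §6].

## 2. Quoted results and the deduction of Theorem A

We use basic properties of $\ell^2$-Betti numbers [Lü] and four published results. All four are also used in [DS], except that [DS] quotes a corollary of (D).

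**(A) Greendlinger's lemma** [LS, Theorem V.4.4]. In a $C'(\lambda)$ presentation with $\lambda\le1/6$, every nonempty reduced word representing $1$ contains a subword of some cyclic word $r_j^{\pm1}$ of length greater than $(1-3\lambda)|r_j|$.

**(B)** A group with a finite $C'(1/6)$ presentation without proper powers is torsion-free [LS, §V.10] and virtually compact special [W, A2]. Hence it is virtually RFRS [HW, A1], and the $\ell^2$-Betti numbers of its Cayley complex are integers [S].

**(C)** Every infinite, finitely generated, residually finite group satisfies $\beta_1^{(2)}\le\operatorname{cost}-1\le\operatorname{rg}$ [Ga, AN].

**(D) Kielak's theorem** [K, Theorem 5.2]. Let $G\neq1$ be finitely generated and RFRS. Let $\mathcal D\supset\mathbb QG$ be its Linnell skew field, so that $\beta_1^{(2)}(G)=\dim_{\mathcal D}H_1(G;\mathcal D)$. Let $M$ be a finitely generated $\mathbb QG$-module with $\mathcal D\otimes_{\mathbb QG}M=0$. Then there are a finite-index subgroup $H$ and an epimorphism $\phi:H\to\mathbb Z$ with
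$$\widehat{\mathbb QH}^{\phi}\otimes_{\mathbb QH}M=0.$$
Here $\widehat{\mathbb QH}^{\phi}$ is the Novikov ring. It consists of the formal sums $\sum\lambda_hh$ that have, for each $t$, only finitely many nonzero terms with $\phi(h)\le t$.

Statement (D) is Kielak's theorem in degree $0$, applied to a free resolution of $M$. His theorem gives a nonempty open set of real characters, from which we take a nonzero rational one and rescale it.

*Proof of Theorem A.* By Lemma 3(a) below, (A) and (B) apply a.a.s. Then $G$ is nontrivial and torsion-free, hence infinite. So $\beta_1=\beta_1^{(2)}(G)$, and the Euler characteristic formula gives $\beta_1-\beta_2=n-m-1$. By Theorem 1 and integrality, one of the nonnegative numbers $\beta_1,\beta_2$ is zero. Therefore $\beta_1=\max\{n-m-1,0\}$. Now apply Theorem 2. ∎

## 3. Random relators and their faces

Assume throughout that $\ell$ is large, and put
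$$q=2n-1,\qquad \rho=\lceil3\log_q\ell\rceil,\qquad N=\lceil\ell^{2/3}\rceil,\qquad L=\lceil\ell^{3/4}\rceil.$$

A *piece* is a word that occurs at two different places in the cyclic words $r_1^{\pm1},\dots,r_m^{\pm1}$. For a relator $r$ and a reduced word $w$, let $\nu_r(w)$ be the proportion of the $\ell$ positions of the cyclic word $r$ at which $w$ begins. Let $\pi_k=1/(2nq^{k-1})$, the reciprocal of the number of reduced words of length $k$. Put
$$\delta(r)=\sum_{1\le|w|\le L}\bigl(\nu_r(w)-\pi_{|w|}\bigr)^2 .$$

**Lemma 3.** *A.a.s., (a) every piece has length at most $\rho$, and (b) $\delta(r_j)\le\ell^{-1/5}$ for every $j$.*

*Proof.* The letters of a uniform reduced word form a Markov chain. Its transition matrix $K$ is symmetric with nontrivial eigenvalues $\pm1/q$, so $|K^t(a,b)-\frac1{2n}|\le q^{-t}$.

Let $h=\lfloor3\ell/4\rfloor$. The probability that a relator begins with a given reduced word $a\cdots b$ of length $h$ is proportional to $K^{\ell-h+1}(b,a)$. So its first $h$ letters follow the Markov chain, up to an error $O(q^{-\ell/4})$ in total variation. Any two subwords of length at most $L$ can be rotated into these first $h$ letters.

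(b) Take two subwords of length $k\le L$ whose starting points are at cyclic distance $t\ge1$. Expose the letters of the chain from left to right. The first letters of the subwords agree with probability at most $\frac1{2n}+q^{-t}$. Each later pair agrees with conditional probability at most $1/q$, even if the subwords overlap. So the subwords are equal with probability at most $\pi_k+q^{-t}+O(q^{-\ell/4})$. This bound also holds for $t=0$.

Averaging over pairs of positions gives
$$\mathbb E\sum_{|w|=k}(\nu_r(w)-\pi_k)^2=\mathbb E\sum_{|w|=k}\nu_r(w)^2-\pi_k=O(1/\ell).$$
Thus $\mathbb E\,\delta(r)=O(\ell^{-1/4})$, and Markov's inequality gives (b).

(a) A subword of a reduced word cannot overlap an occurrence of its inverse. So the same exposure shows that two given places begin with the same $\rho+1$ letters with probability $O(q^{-\rho})=O(\ell^{-3})$. There are $O(\ell^2)$ pairs of places. ∎

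No more probability is needed. **Fix a presentation satisfying (a) and (b).** It is $C'(1/12)$ and has no proper powers. Call the $2$-cells of $X$ *faces*. By (A):

> (∗) Every nontrivial non-backtracking closed path in $X$ has a subpath of more than $3\ell/4$ edges that runs along one face.

In particular, the Cayley graph has girth greater than $3\ell/4$, and so each face is bounded by an embedded cycle of length $\ell$. Each edge lies on at most $m\ell$ faces. An arc lying on two different faces is labelled by a piece.

**Lemma 4.** *Let $F$ be a face.*

*(i) $F$ shares at most $\rho$ edges with any other face.*

*(ii) Let $v_0,\dots,v_k$ be vertices, with $k\le N$ and $v_0,v_k\in F$. Suppose that each pair $v_{i-1},v_i$ lies on a face $E_i\ne F$. Then $v_0$ and $v_k$ are at distance at most $k\rho$ along $F$.*

*Proof.* (i) This is standard. Let $\alpha,\alpha'$ be shortest arcs of $F$ and $F'\ne F$ between two common vertices. If $\alpha\ne\alpha'$, apply (∗) to the reduction of $\alpha\alpha'^{-1}$. The resulting subpath consists of a part of $\alpha$ and a part of $\alpha'^{-1}$, one of which lies on two different faces. So its length is at most $\ell/2+\rho$, a contradiction. Hence $\alpha=\alpha'$, and this arc has length at most $\rho$. It follows that $F\cap F'$ is empty or an arc of length at most $\rho$.

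(ii) By shortening the sequence, we may assume that the $E_i$ are distinct. Let $\alpha_i$ be a shortest arc of $E_i$ from $v_{i-1}$ to $v_i$. Let $\alpha$ be a shortest arc of $F$ from $v_0$ to $v_k$. By (i), any face contains at most $\ell/2+(k+1)\rho<3\ell/4$ edges of the union of these arcs. By (∗), the union is a tree. So each edge of $\alpha$ lies in some $\alpha_i$, and (i) gives $|\alpha|\le k\rho$. ∎

## 4. Proof of Theorem 1

We work with real square-summable cellular chains on $X$. An oriented cell is a unit vector, and reversing its orientation changes its sign. Let $P$ be the orthogonal projection onto the harmonic $1$-chains $\ker\partial_1\cap(\operatorname{im}\partial_2)^\perp$. Let $Q$ be the orthogonal projection onto $\ker\partial_2$. Both commute with $G$, and by definition
$$\beta_1=\sum_{i=1}^n\|P(1,x_i)\|^2,\qquad \beta_2=\sum_{j=1}^m\|QF_j\|^2 .$$
Here $(1,x_i)$ is the edge from $1$ to $x_i$, and $F_j$ is a face labelled $r_j$.

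Let $F$ be a face with consecutive oriented boundary edges $e_i$, $i\in\mathbb Z/\ell$. Its *windows* are the chains $W_i=e_{i+1}+\dots+e_{i+L}$.

**Lemma 5.** *If $\beta_1\ge1$, then every face has a window $W$ with $\|PW\|^2\ge L/(2n)$.*

*Proof.* For a nonempty reduced word $w$, let $e$ and $e'$ be the first and last oriented edges of a path labelled $w$. Put $c(w)=\langle Pe,e'\rangle$. By equivariance, this does not depend on the path.

Since $Pe$ is a cycle, its coefficient on $e'$ equals the sum of its coefficients on the $q$ non-backtracking continuations of $e'$. So $c(w)=\sum_sc(ws)$, summed over the letters $s$ with $ws$ reduced. Hence for every $k\ge1$,
$$\sum_{|w|=k}c(w)=\sum_{|w|=1}c(w)=2\beta_1. \tag{1}$$

Balls of radius $L$ in the Cayley graph are trees. So the non-backtracking paths of length at most $L$ with a given first edge $e$ end in distinct unoriented edges. Since $\|Pe\|\le1$ and there are $2n$ first letters,
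$$\sum_{1\le|w|\le L}c(w)^2\le2n. \tag{2}$$

Take a face labelled $r$. Expanding $\|PW_i\|^2=\langle PW_i,W_i\rangle$ and averaging gives
$$\frac1\ell\sum_i\langle PW_i,W_i\rangle=\sum_{k=1}^La_k\sum_{|w|=k}\nu_r(w)c(w),$$
where $a_1=L$ and $a_k=2(L-k+1)$ for $k\ge2$. By (2) and Cauchy–Schwarz, replacing each $\nu_r(w)$ by $\pi_{|w|}$ changes this sum by at most $2L\sqrt{2n\,\delta(r)}=o(L)$. So (1) gives
$$\frac1\ell\sum_i\langle PW_i,W_i\rangle=2\beta_1\sum_{k=1}^La_k\pi_k+o(L). \tag{3}$$
All terms of the last sum are positive, and the term $k=1$ alone contributes $\beta_1L/n$. ∎

**Lemma 6.** *If $\beta_2\ge1$, then there is a face all of whose windows satisfy $\|PW\|\le\sqrt{2N\rho}+m\ell/N$.*

*Proof.* Choose a face $F$ with $\|QF\|^2\ge1/m$. Then $z=QF/\|QF\|^2=\sum_Ez_EE$ satisfies
$$\partial z=0,\qquad z_F=1,\qquad\|z\|^2\le m.$$

Fix a window $W$ of $F$. Call two edges *adjacent* if they lie on a common face other than $F$. Let $\operatorname{dist}$ be the resulting graph distance, which may be infinite. Define a function on unoriented edges by
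$$\chi(e)=\max\{0,\ 1-\operatorname{dist}(e,W)/N\}.$$
It acts on $1$-chains by pointwise multiplication.

The function $\chi$ equals $1$ on $W$. By Lemma 4(ii), it is nonzero on at most $2N\rho$ other edges of $F$. Hence
$$\|W-\chi\,\partial F\|\le\sqrt{2N\rho}. \tag{4}$$

On each face $E\ne F$, the function $\chi$ is within $1/N$ of a constant $\chi_E\in[0,1]$. Put $z'=\sum_{E\ne F}\chi_Ez_EE$. Since $\partial F=-\sum_{E\neq F}z_E\,\partial E$, we have
$$\xi:=\chi\,\partial F+\partial z'=\sum_{E\ne F}z_E(\chi_E-\chi)\,\partial E .$$
Each edge lies on at most $m\ell$ faces, and each face has $\ell$ edges. By Cauchy–Schwarz,
$$\|\xi\|^2\le\frac1{N^2}\sum_e\Bigl(\sum_{E\ni e}|z_E|\Bigr)^2\le\frac{m\ell\cdot\ell}{N^2}\|z\|^2\le\Bigl(\frac{m\ell}N\Bigr)^2 .$$
Since $P$ kills boundaries, $\|P(\chi\,\partial F)\|=\|P\xi\|\le m\ell/N$. Combine this with (4). ∎

If $\beta_1\ge1$ and $\beta_2\ge1$, the two lemmas give
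$$\frac{\ell^{3/4}}{2n}\le\Bigl(\sqrt{2N\rho}+\frac{m\ell}N\Bigr)^2=O(\ell^{2/3}\log\ell).$$
This is false for large $\ell$, which proves Theorem 1. ∎

## 5. Proof of Theorem 2

By (C), it suffices to prove $\operatorname{rg}(G)\le\beta_1^{(2)}(G)$. By Schreier's inequality, $(d(H)-1)/[G:H]$ does not increase when $H$ is replaced by a finite-index subgroup. So normality may be dropped from the definition of $\operatorname{rg}$, and both invariants are multiplicative in the index. We may therefore assume that $G$ is RFRS. Put $b=\beta_1^{(2)}(G)$.

**Choosing generators.** Let $S$ be a finite generating set, and let $I\subset\mathbb QG$ be the augmentation ideal. The exact sequence
$$0\to H_1(G;\mathcal D)\to\mathcal D\otimes_{\mathbb QG}I\to\mathcal D\to0$$
shows that $\mathcal D\otimes I$ has dimension $b+1$. It is spanned by the elements $1\otimes(s-1)$ with $s\in S$, so some $T\subset S$ with $|T|=b+1$ gives a basis. Then
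$$M=I\Big/\sum_{t\in T}\mathbb QG\,(t-1)$$
is finitely generated and $\mathcal D\otimes M=0$. Take $H$ and $\phi$ from (D).

**Pushing edges upward.** Let $\Gamma$ be the Cayley graph for $S$. The boundary map $(g,gs)\mapsto gs-g$ induces a surjection from the finite rational $1$-chains of $\Gamma$ onto $M$. Let $R$ be its kernel. The group $H$ acts freely on the edges, with orbit representatives $e_1,\dots,e_p$. Give the edge $he_i$ the *height* $\phi(h)$.

Since $\widehat{\mathbb QH}^\phi\otimes M=0$, we can write each $e_i$ as a finite sum $\sum_j\lambda_{ij}y_j$, with $y_j\in R$ and $\lambda_{ij}\in\widehat{\mathbb QH}^\phi$. Discard from $\lambda_{ij}$ all terms of sufficiently large $\phi$-value, leaving $\lambda'_{ij}\in\mathbb QH$. Then
$$e_i-\sum_j\lambda'_{ij}y_j=\sum_j(\lambda_{ij}-\lambda'_{ij})y_j$$
is a finite chain supported on edges of positive height.

Translating by $H$, we obtain an integer $B\ge1$ with the following property. Modulo $R$, every edge of height $a$ is a linear combination of edges with heights in $(a,a+B]$. By induction on $a'$, the same holds with $(a',a'+B]$ for every integer $a'\ge a$.

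**Counting generators.** For $k\ge1$, let $\Gamma_k\subset\Gamma$ consist of all vertices, all edges labelled by $T$, and all edges with height in $k\mathbb Z+\{1,\dots,B\}$. By the previous step, the edges of $\Gamma_k$ span $M$. They include all edges labelled by $T$, so their boundaries span $I$. This says that $\Gamma_k$ is connected.

The group $H_k=\phi^{-1}(k\mathbb Z)$ acts freely on $\Gamma_k$, so it is a quotient of $\pi_1(H_k\backslash\Gamma_k)$. The graph $H_k\backslash\Gamma_k$ has $[G:H_k]$ vertices and at most $(b+1)[G:H_k]+pB$ edges. Therefore
$$\frac{d(H_k)-1}{[G:H_k]}\le b+\frac{pB}{k\,[G:H]} .$$
Letting $k\to\infty$ gives $\operatorname{rg}(G)\le b$. ∎

This completes the proof of Theorem A.

## Appendix. The free Poisson law (not used above)

Let $\sigma_\ell$ be the tracial spectral measure of $\partial_2^*\partial_2/\ell$, which has mass $m$. Let $\mu_\lambda$ be the free Poisson law of mean $\lambda=m/(n-1)$.

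**Theorem B** ([DS]). *$\sigma_\ell\to(n-1)\mu_\lambda+(m-n+1)\delta_0$ weakly in probability.*

*Proof.* We use the resolvent method of random matrix theory [BS, Chapter 3]. It suffices to prove convergence along any sequence of presentations satisfying Lemma 3.

Fix $\varepsilon>0$, and put $f(t)=t/(t+\varepsilon)$ and $x=\int f\,d\sigma_\ell$. For a face $F$, put
$$u_F=\partial F/\sqrt\ell,\qquad\Delta=\partial_2\partial_2^*/\ell=\sum_Eu_Eu_E^*,\qquad\Delta_F=\Delta-u_Fu_F^* .$$
Then $0\le\Delta_F\le\Delta\le m\ell$. For an operator $Y$ on $1$-chains, let $\omega(Y)=\frac1{\ell L}\sum_i\langle YW_i,W_i\rangle$, where the $W_i$ are the windows of $F$. Note that $|\omega(Y)|\le\|Y\|$.

*Step 1.* The operator $f(\Delta)$ is an equivariant self-adjoint contraction, its range consists of cycles, and its von Neumann trace is $x$. So the derivation of (3) applies with $f(\Delta)$ and $x$ in place of $P$ and $\beta_1$. It gives
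$$\omega(f(\Delta))=\frac xn\Bigl(1+2\sum_{k\ge1}q^{-k}\Bigr)+o(1)=\frac x{n-1}+o(1).$$

*Step 2.* By the Sherman–Morrison formula, $f(\Delta)-f(\Delta_F)=vv^*$ with $\|v\|\le1$. By Cauchy–Schwarz, $\omega(vv^*)\le L/\ell=o(1)$.

*Step 3.* The function $t\mapsto f(t^2)$ is even and Lipschitz. So Jackson's approximation theorem gives a polynomial $p$ of degree at most $N$ with $|f-p|=O(\sqrt\ell/N)=o(1)$ on $[0,m\ell]$.

Put $Y=p(\Delta_F)$. By Lemma 4(ii), $\langle Ye_i,e_j\rangle=0$ when $i$ and $j$ are more than $N\rho$ apart cyclically. So only edges within $N\rho$ of the ends of $W_i$ contribute to $\langle YW_i,\partial F-W_i\rangle$, which is therefore $O(N\rho)=o(L)$. Summing over $i$ and using $\sum_iW_i=L\,\partial F$ gives $\langle Yu_F,u_F\rangle=\omega(Y)+o(1)$. The same then holds for $f(\Delta_F)$.

*Conclusion.* Let $y_F=\langle(\Delta_F+\varepsilon)^{-1}u_F,u_F\rangle\in[0,1/\varepsilon]$. The three steps give
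$$1-\varepsilon y_F=\langle f(\Delta_F)u_F,u_F\rangle=\frac x{n-1}+o(1).$$
The Sherman–Morrison formula also gives
$$x=\sum_{j=1}^m\langle(\Delta+\varepsilon)^{-1}u_{F_j},u_{F_j}\rangle=\sum_{j=1}^m\frac{y_{F_j}}{1+y_{F_j}}.$$
Hence every limit point $y$ of $y_F$ satisfies $1-\varepsilon y=\lambda y/(1+y)$. This is the Marchenko–Pastur equation, whose unique nonnegative root is $\int(t+\varepsilon)^{-1}d\mu_\lambda$. Thus $x\to(n-1)\int f\,d\mu_\lambda$ for every $\varepsilon>0$. Since $\sigma_\ell$ and the proposed limit both have mass $m$, the Stieltjes transforms converge on the negative axis, and weak convergence follows. ∎
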